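\documentclass{amsart}
\usepackage[left=2.65cm,right=2.65cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nz}[1]{\|#1\|_{0}}
\newcommand{\nl}[2]{\|#2\|_{(#1)}}
\newcommand{\nL}[1]{\|#1\|_{(\Lambda)}}
\DeclareMathOperator\Div{div}
\DeclareMathOperator\curl{curl}
\DeclareMathOperator\Id{Id}
\DeclareMathOperator\supp{supp}

\begin{document}

\title[Dissipative solutions of ideal MHD by separation of variables]{H\"older continuous dissipative solutions of ideal MHD\\ by separation of variables}
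\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas: the 3D ideal MHD equations have compactly supported $C^\alpha$ weak solutions that dissipate the total energy, do not conserve the cross helicity, and whose initial magnetic field is $C^\alpha$-close to any prescribed smooth solenoidal field of compact support. The proof covers every $\alpha<1/97$, and hence the original exponent $1/200$, and the magnetic helicity of the solutions is nonzero. We take a magnetic field that is independent of time and parallel to the velocity. The induction equation then holds identically, and the momentum equation separates into a Riccati ODE and a steady Euler equation with a linear source. The latter is solved by an elementary convex integration scheme in which every term is given by an explicit local formula.
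\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An incompressible, inviscid, perfectly conducting fluid in $\RR^3$ is described by its \emph{velocity} $v(x,t)$, its \emph{magnetic field} $B(x,t)$ and its \emph{pressure} $p(x,t)$. They obey the equations of ideal magnetohydrodynamics (MHD), which we write in divergence form:
\begin{subequations}\label{MHD}
\begin{align}
&\partial_t v+\Div(v\otimes v-B\otimes B)+\nabla p=0,\label{MHDa}\\
&\partial_t B+\Div(B\otimes v-v\otimes B)=0,\label{MHDb}\\
&\Div v=\Div B=0.\label{MHDc}
\end{align}
\end{subequations}
Here $(\Div S)_i:=\sum_j\partial_jS_{ij}$. A \emph{weak solution} is a solution in the sense of distributions. In this paper $v$, $B$ and $p$ will all be continuous and compactly supported in space.

\subsection{Conservation laws}

Smooth solutions of \eqref{MHD} preserve the \emph{total energy}, the \emph{cross helicity} and the \emph{magnetic helicity},
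\[
\mathcal E:=\int_{\RR^3}\big(|v|^2+|B|^2\big)\,dx,\qquad
\cH_\times:=\int_{\RR^3}v\cdot B\,dx,\qquad
\cH(B):=\int_{\RR^3}B\cdot\curl^{-1}B\,dx,
\]
where $\curl^{-1}$ is the Biot--Savart operator. Its kernel is locally integrable, so on solenoidal fields supported in a fixed ball $\cH$ is a quadratic form that is continuous in the uniform norm. If $B$ is also smooth, any smooth vector potential may be used in place of $\curl^{-1}B$, since two potentials differ by a gradient.

For weak solutions of class $C^\alpha$, the first two quantities are conserved when $\alpha>\frac13$, whereas the third one is conserved for every $\alpha>0$ \cite{CKS,KL}. A construction of dissipative H\"older solutions must therefore break some conservation laws while respecting another.

\subsection{Earlier non-conservative solutions}

Bronzi, Lopes Filho and Nussenzveig Lopes \cite{BLN} obtained bounded non-conservative solutions that are independent of one coordinate. With the same symmetry, Miao, Nie and Ye \cite{MNY} reached every H\"older exponent below $\frac13$. These solutions have zero magnetic helicity. Without symmetry, Beekie, Buckmaster and Vicol \cite{BBV} constructed unbounded solutions whose magnetic helicity varies in time, and Faraco, Lindberg and Sz\'ekelyhidi constructed bounded non-conservative solutions, first with zero \cite{FLS} and then with nonzero magnetic helicity \cite{FLS24}.

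The first H\"older continuous dissipative solutions with nonzero magnetic helicity are due to Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas \cite{EPP}, with $\alpha=\frac1{200}$. To keep \eqref{MHDb} exact along the iteration, they deform both fields by rapidly oscillating volume-preserving diffeomorphisms. Giardi and Sz\'ekelyhidi developed this approach at the level of the Lie algebra of solenoidal fields. On the torus, they obtained non-conservative solutions with nonzero magnetic helicity for all $\alpha<\frac15$ \cite{GS1} and then in the optimal range $\alpha<\frac13$ \cite{GS2}. In these three works much of the effort goes into controlling the deformations and the errors they produce.

\subsection{Main result and strategy of the proof}

We give an elementary proof of the following result. The case $\alpha=\frac1{200}$ contains \cite[Theorem 1.1]{EPP}.

\begin{theorem}\label{T.main}
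Fix $0<\alpha<\frac1{97}$, $T>0$, $\varepsilon>0$ and a solenoidal field $\bar B_0\in C^\infty_c(\RR^3,\RR^3)$. Then \eqref{MHD} has a weak solution $(v,B)\in C^\alpha(\RR^3\times[0,T])\cap C^0([0,T],L^2(\RR^3))$, supported in a fixed ball for all times, such that:
\begin{enumerate}[\rm (i)]
\item the total energy is strictly decreasing in time,
\item the cross helicity is strictly decreasing in time,
\item $\|B(\cdot,0)-\bar B_0\|_{C^\alpha}<\varepsilon$,
\item the magnetic helicity is a nonzero constant.
\end{enumerate}
\end{theorem}

The idea is to dispose of the induction equation before any iteration begins. Consider fields of the form
\begin{equation}\label{ansatz}
v(x,t)=a(t)\,u(x),\qquad B(x,t)=b\,u(x),
\end{equation}
where $u$ is solenoidal and $b$ is a constant. Equation \eqref{MHDb} holds identically, however rough $u$ may be, and the magnetic helicity is constant because $B$ does not change. Equation \eqref{MHDa} becomes
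\[
a'u+(a^2-b^2)\Div(u\otimes u)+\nabla p=0.
\]
It is satisfied with $p=(a^2-b^2)P(x)$ provided that $a'=b^2-a^2$ and
\begin{equation}\label{profile}
\Div(u\otimes u)+\nabla P=u,\qquad \Div u=0.
\end{equation}
For $b>0$ the ODE has the positive decreasing solution $a(t)=b\coth(1+bt)$, along which both the energy and the cross helicity decrease. To obtain (iii), we take $b$ small and place this solution away from the support of the steady solution $v=B=\bar B_0$. Theorem~\ref{T.main} is thereby reduced to a statement about a single time-independent field:

\begin{theorem}\label{T.profile}
There is a continuous weak solution $(u,P)$ of \eqref{profile} on $\RR^3$, supported in the closed unit ball, such that $\cH(u)\neq0$ and $u\in C^\alpha(\RR^3)$ for every $\alpha<\frac1{97}$.
\end{theorem}

We prove Theorem~\ref{T.profile} from scratch, by adding localized plane waves. The iteration has no conservation law to respect and no energy profile to follow, and it keeps track of just one derivative. It involves no diffeomorphisms, transport estimates, mollification or singular integral estimates.

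\begin{remark}
The solution is defined for all $t\geq0$, and a rescaling $(x,t)\mapsto(Lx,Lt)$ places it inside any bounded domain or a period cell of $\TT^3$. The dissipation takes place outside the support of $\bar B_0$, but the dissipating part carries magnetic helicity of its own, so that (iv) holds even when $\bar B_0=0$. No spatial symmetry is used; see Remark~\ref{R.sym}. Unlike \cite{EPP,GS1,GS2}, we do not provide a scheme that acts on general MHD subsolutions, and we do not recover the exponents or the nowhere vanishing magnetic fields of \cite{GS1,GS2}.
\end{remark}

Several ingredients come from earlier work. Steady solutions with $v=B$ are classical \cite{Cha}, as is the relation between steady field-aligned flows and steady Euler flows (see e.g.\ \cite{PN}). A pair of the form \eqref{ansatz} serves as the initial subsolution in \cite[Section 8]{EPP}; our observation is that one can solve the equations exactly without leaving this class. Convex integration for the steady Euler equations was carried out for bounded solutions by Choffrut and Sz\'ekelyhidi \cite{CS}, with source terms by Huang \cite{Hua}, and for H\"older solutions by Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas \cite{EPPsteady}. Our iteration follows the general pattern of De Lellis and Sz\'ekelyhidi \cite{DS}. It removes one rank-one piece of the error at a time, as in Nash's scheme \cite{Nash} and, for fluids, in \cite{IV,TZ,EPPsteady}. The choice of wave vectors, orthogonal to a locally frozen field and of different lengths on neighboring cubes, is adapted from \cite{EPP,EPPsteady}. Writing the perturbation as a double curl in order to keep the stress compactly supported is an idea of Isett and Oh \cite{IO}.

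\subsection{Organization of the paper}

Section~\ref{S.overview} sets up the iteration for \eqref{profile} and states the inductive proposition, together with the lemma that corrects one rank-one error. The objects in this lemma are constructed in Section~\ref{S.construction} and estimated in Section~\ref{S.estimates}. In Section~\ref{S.conclusion} we apply the lemma six times to prove the proposition. Section~\ref{S.proof} contains the proofs of the two theorems.

\section{Overview of the convex integration scheme}\label{S.overview}

\subsection{Basic ideas}

Let us write
\[
\cN(u):=\Div(u\otimes u)-u.
\]

\begin{definition}
A \emph{subsolution} is a triple $(u,P,R)$, formed by a vector field, a function and a field of symmetric matrices, all in $C_c^\infty(\RR^3)$, such that
\[
\cN(u)+\nabla P=\Div R,\qquad \Div u=0.
\]
We call $R$ the \emph{Reynolds stress}.
\end{definition}

We will construct a convergent sequence of subsolutions whose Reynolds stresses tend to zero. Up to a multiple of the identity, which goes into the pressure, $-R$ is a sum of six matrices $r\,\zeta\otimes\zeta$, where $r\geq0$ is a function and $\zeta$ is a constant unit vector. Each of them is the average of $w\otimes w$ for a fast oscillation
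\[
w\approx\sqrt{2r}\,\zeta\cos(\xi\cdot x).
\]
The other terms in $\cN(u+w)-\cN(u)$ oscillate, so one gains a factor $|\xi|^{-1}$ by writing them as divergences. This is enough unless a derivative falls on the phase, which can happen in $w\cdot\nabla w$ and in $u\cdot\nabla w$. We therefore want $\xi$ to be orthogonal to both $\zeta$ and $u$. In three dimensions this can be arranged on small cubes, where $u$ is almost constant.

\subsection{Inductive hypotheses}

We use the Euclidean norm for vectors and tensors, write $\nz{\cdot}$ for the supremum norm on $\RR^3$, and set
\[
\nl{\lambda}{F}:=\nz{F}+\lambda^{-1}\nz{\nabla F}.
\]
This norm is nonincreasing in $\lambda$, and $\nl\lambda{F\otimes G}\leq\nl\lambda F\nl\lambda G$. The closed ball of radius $s$ centered at the origin is denoted by $D_s$, and $\partial_e:=e\cdot\nabla$ for a constant vector $e$. The notation $X\lesssim Y$ means $X\leq CY$ with an absolute constant $C$.

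Given a small number $\delta_0>0$, we define the amplitudes and frequencies
\[
\delta_{q+1}:=\delta_q^{4/3},\qquad \lambda_q:=\delta_q^{-73}.
\]
The subsolution $(u_q,P_q,R_q)$ will satisfy
\begin{align}
\supp(u_q,P_q,R_q)&\subset D_{1-\delta_q},\label{H1}\\
\nz{u_q}&\leq1-\delta_q^{1/2},\label{H2}\\
\nz{\nabla u_q}&\leq\delta_q\lambda_q,\label{H3}\\
\nl{\lambda_q}{R_q}&\leq\delta_q^2.\label{H4}
\end{align}

\begin{proposition}\label{P.iteration}
Assume that $\delta_0$ is smaller than a suitable absolute constant. If a subsolution $(u_q,P_q,R_q)$ satisfies \eqref{H1}--\eqref{H4}, then there is a subsolution $(u_{q+1},P_{q+1},R_{q+1})$ that satisfies them at level $q+1$, and
\begin{equation}\label{increments}
\nz{u_{q+1}-u_q}\lesssim\delta_q,\qquad
\nz{P_{q+1}-P_q}\lesssim\delta_q^2,\qquad
|\cH(u_{q+1})-\cH(u_q)|\lesssim\lambda_q^{-1}.
\end{equation}
\end{proposition}

The proposition rests on the following lemma, which is proved in the next two sections.

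\begin{lemma}\label{L.step}
Let $0<\delta\leq1\leq\lambda$, set $\Lambda:=\delta^{-3}\lambda$, and let $\zeta$ be a unit vector. Let $u$ be a smooth solenoidal field and $r\geq0$ a smooth function, both supported in $D_1$, with
\begin{equation}\label{step-hyp}
\nz u\leq1,\qquad\nz{\nabla u}\leq\delta\lambda,\qquad\nl\lambda r\leq6\delta^2.
\end{equation}
Then there are a smooth solenoidal field $w$ and a smooth field of symmetric matrices $E$, supported within distance $2\delta/\lambda$ of $\supp r$, such that
\begin{equation}\label{step-id}
\cN(u+w)=\cN(u)+\Div(r\,\zeta\otimes\zeta+E)
\end{equation}
and
\begin{equation}\label{step-est}
\nL w\lesssim\delta,\qquad\nL E\lesssim\delta^3,\qquad|\cH(u+w)-\cH(u)|\lesssim\Lambda^{-1}.
\end{equation}
\end{lemma}

\section{Construction of the perturbation}\label{S.construction}

In this section we define the fields $w$ and $E$ of Lemma~\ref{L.step} and verify \eqref{step-id}.

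\subsection{Preliminaries}

For a smooth function $\phi$, consider the vector field and the symmetric matrix
\[
\cW\phi:=(\Delta\phi)\,\zeta-\nabla\partial_\zeta\phi,\qquad
\cS\phi:=\zeta\otimes\nabla\phi+\nabla\phi\otimes\zeta-2(\partial_\zeta\phi)\Id.
\]
Both operators have constant coefficients, and direct differentiation gives
\begin{equation}\label{WS}
\cW\phi=\curl(\zeta\times\nabla\phi)=\Div(\cS\phi).
\end{equation}
In particular, $\cW\phi$ is solenoidal. This identity takes the place of an inverse divergence operator.

We localize at the intermediate frequency
\[
\mu:=\lambda/\delta=\delta^2\Lambda.
\]
Fix once and for all $\chi\in C_c^\infty((-1,1)^3)$ with $\sum_{m\in\ZZ^3}\chi(\cdot-m)^2=1$. For $m\in\ZZ^3$, let
\[
x_m:=m/\mu,\qquad\chi_m(x):=\chi(\mu x-m),\qquad U_m:=u(x_m),\qquad r_m:=r(x_m).
\]
The function $\chi_m$ is supported in the open cube $Q_m:=x_m+(-\mu^{-1},\mu^{-1})^3$, and each point lies in at most eight of these cubes.

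Number the classes of $\ZZ^3/2\ZZ^3$ from $1$ to $8$, and let $\ell_m$ be the number of the class of $m$. As we are in three dimensions, we can choose $\xi_m\in\RR^3$ with
\begin{equation}\label{xi}
\xi_m\cdot\zeta=0,\qquad\xi_m\cdot U_m=0,\qquad|\xi_m|=\ell_m\Lambda.
\end{equation}
Write $m\sim n$ if $m\neq n$ and $Q_m\cap Q_n\neq\varnothing$. In this case $m-n$ is a nonzero element of $\{-1,0,1\}^3$, so $\ell_m\neq\ell_n$. Hence
\begin{equation}\label{nonres}
\Lambda\leq|\xi_m\pm\xi_n|\leq16\Lambda\qquad\text{if }m\sim n.
\end{equation}

\begin{definition}
A \emph{wave of size $\beta$} with wave vector $\xi$ is a function $h(x)=\gamma(x)\cos(\xi\cdot x)$, where $\gamma\in C_c^\infty(\RR^3)$,
\[
\Lambda\leq|\xi|\leq16\Lambda,\qquad\text{and}\qquad\nz{\nabla^k\gamma}\lesssim\beta\mu^k\quad\text{for }0\leq k\leq3.
\]
Its \emph{potential} is $h^\sharp:=-h/|\xi|^2$.
\end{definition}

The potential is an approximate solution of $\Delta h^\sharp=h$ with the same support as $h$.

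\subsection{The new field}

The function
\[
f_m:=\sqrt{2r_m}\,\chi_m\cos(\xi_m\cdot x)
\]
is a wave of size $\delta$, since $r_m$ is a constant in $[0,6\delta^2]$. It vanishes identically for all but finitely many $m$. We define
\[
w_m:=\cW f_m^\sharp,\qquad f:=\sum_mf_m,\qquad\psi:=\sum_mf_m^\sharp,\qquad w:=\sum_mw_m=\cW\psi.
\]
The field $w$ is solenoidal, and we will see that its main part is $f\zeta$. The product formula for cosines gives
\begin{equation}\label{square}
f^2=\sum_mr_m\chi_m^2+g=r+\sum_m(r_m-r)\chi_m^2+g,
\end{equation}
where, summing over ordered pairs,
\begin{equation}\label{g}
g:=\sum_mr_m\chi_m^2\cos(2\xi_m\cdot x)+\sum_{m\sim n}\sum_{\pm}\sqrt{r_mr_n}\,\chi_m\chi_n\cos\big((\xi_m\pm\xi_n)\cdot x\big).
\end{equation}
By \eqref{xi} and \eqref{nonres}, each term in \eqref{g} is a wave of size $\delta^2$ whose wave vector is orthogonal to $\zeta$. Let $\Psi$ be the sum of the potentials of these waves.

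\subsection{The new Reynolds stress}

We set $E:=E_1+\dots+E_5$, where
\begin{align*}
E_1&:=-\cS\psi+\sum_m\cS(\partial_{U_m}f_m^\sharp),\\
E_2&:=\sum_m\big[(u-U_m)\otimes w_m+w_m\otimes(u-U_m)\big],\\
E_3&:=\sum_m(r_m-r)\chi_m^2\,\zeta\otimes\zeta,\\
E_4&:=w\otimes w-f^2\,\zeta\otimes\zeta,\\
E_5&:=(g-\Delta\Psi)\,\zeta\otimes\zeta+\cS(\partial_\zeta\Psi)+(\partial_\zeta^2\Psi)\Id.
\end{align*}
These matrices are smooth and symmetric. Both $w$ and $E$ are supported in the union of $\supp r$ and the cubes $Q_m$ with $r(x_m)\neq0$. This set lies within distance $\sqrt3/\mu<2\delta/\lambda$ of $\supp r$.

Let us check \eqref{step-id}. Since $U_m$ is constant and $w_m$ is solenoidal,
\[
\Div(U_m\otimes w_m+w_m\otimes U_m)=\partial_{U_m}w_m=\cW(\partial_{U_m}f_m^\sharp).
\]
By \eqref{WS}, the terms that are linear in $w$ are therefore
\begin{equation}\label{linear}
\Div(u\otimes w+w\otimes u)-w=\Div(E_1+E_2).
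\end{equation}
Again by \eqref{WS},
\[
\Div\big(\cS(\partial_\zeta\Psi)+(\partial_\zeta^2\Psi)\Id\big)=(\Delta\partial_\zeta\Psi)\,\zeta=\Div\big((\Delta\Psi)\,\zeta\otimes\zeta\big),
\]
so that $\Div E_5=\Div(g\,\zeta\otimes\zeta)$. In view of \eqref{square}, the quadratic term is
\begin{equation}\label{quadratic}
\Div(w\otimes w)=\Div(r\,\zeta\otimes\zeta+E_3+E_4+E_5).
\end{equation}
Adding \eqref{linear} and \eqref{quadratic} gives \eqref{step-id}.

\section{Estimates on the perturbation and on the Reynolds stress}\label{S.estimates}

All the bounds follow from two observations. The first one quantifies the gain due to the oscillations.

\begin{lemma}\label{L.wave}
Let $h$ be a wave of size $\beta$ with wave vector $\xi$, and let $e$ be a constant vector with $|e|\leq1$ and $e\cdot\xi=0$. Then
\begin{align}
\nL h+\Lambda\nL{\nabla h^\sharp}&\lesssim\beta,\label{wave1}\\
\nL{\Delta h^\sharp-h}+\nL{\nabla\partial_eh^\sharp}&\lesssim\beta\delta^2.\label{wave2}
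\end{align}
\end{lemma}

\begin{proof}
Since $\mu\leq\Lambda$, the Leibniz rule gives $\nz{\nabla^kh}\lesssim\beta\Lambda^k$ for $k\leq2$, which implies \eqref{wave1}. Next,
\[
\Delta h^\sharp-h=\frac{2(\xi\cdot\nabla\gamma)\sin(\xi\cdot x)-(\Delta\gamma)\cos(\xi\cdot x)}{|\xi|^2},\qquad
\nabla\partial_eh^\sharp=-\frac{\nabla\big[(\partial_e\gamma)\cos(\xi\cdot x)\big]}{|\xi|^2}.
\]
In each term at least one of the two derivatives falls on $\gamma$, so both expressions are bounded by $C\beta\mu/\Lambda=C\beta\delta^2$. One more derivative costs at most a factor $C\Lambda$.
\end{proof}

The second observation measures the cost of freezing a coefficient. If $F$ and $G$ are smooth and $G$ is supported in $Q_m$, the mean value theorem and the inequality $\Lambda^{-1}\leq\mu^{-1}$ give
\begin{equation}\label{freeze}
\nL{(F-F(x_m))\otimes G}\leq3\mu^{-1}\nz{\nabla F}\,\nL G.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{L.step}]
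It remains to prove \eqref{step-est}. In every sum of Section~\ref{S.construction}, the terms with index $m$ are supported in $Q_m$ and those with indices $m,n$ in $Q_m\cap Q_n$. Each point lies in at most eight cubes, so it suffices to estimate the terms one at a time.

We have $w_m-f_m\zeta=(\Delta f_m^\sharp-f_m)\zeta-\nabla\partial_\zeta f_m^\sharp$. Lemma~\ref{L.wave}, with $\beta=\delta$ and $e=\zeta$, thus yields
\begin{equation}\label{w-est}
\nL{w-f\zeta}\lesssim\delta^3,\qquad\nL f+\nL{w_m}+\nL w\lesssim\delta,\qquad\nL{\nabla\psi}\lesssim\delta/\Lambda\leq\delta^4.
\end{equation}
This contains the bound for $w$.

We turn to $E$, noting that $\nL{\cS\phi}\lesssim\nL{\nabla\phi}$ for every $\phi$. By \eqref{xi} and $|U_m|\leq1$, we may apply \eqref{wave2} to $f_m$ with $e=U_m$. Hence
\[
\nL{E_1}\lesssim\nL{\nabla\psi}+\max_m\nL{\nabla\partial_{U_m}f_m^\sharp}\lesssim\delta^3.
\]
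By \eqref{freeze}, \eqref{step-hyp} and the bounds $\nL{w_m}\lesssim\delta$ and $\nL{\chi_m^2}\lesssim1$,
\[
\nL{E_2}+\nL{E_3}\lesssim\mu^{-1}\big(\delta\nz{\nabla u}+\nz{\nabla r}\big)\lesssim\delta^2\lambda/\mu=\delta^3.
\]
Writing $E_4=(w-f\zeta)\otimes w+f\zeta\otimes(w-f\zeta)$, we get $\nL{E_4}\lesssim\delta^4$ from \eqref{w-est}. Finally, we apply \eqref{wave2} to the terms of \eqref{g}, with $\beta=\delta^2$ and $e=\zeta$, and obtain
\[
\nL{E_5}\lesssim\nL{g-\Delta\Psi}+\nL{\nabla\partial_\zeta\Psi}\lesssim\delta^4.
\]
Therefore $\nL E\lesssim\delta^3$.

As for the helicity, \eqref{WS} shows that $w=\curl A$, where $A:=\zeta\times\nabla\psi$ is supported in $D_3$ and $\nz A\lesssim\Lambda^{-1}$. Using $\curl^{-1}u+A$ as a vector potential of $u+w$ and integrating by parts,
\[
|\cH(u+w)-\cH(u)|=\bigg|\int_{\RR^3}A\cdot(2u+w)\,dx\bigg|\lesssim\Lambda^{-1}.\qedhere
\]
\end{proof}

\section{Conclusion of the inductive step}\label{S.conclusion}

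We use the following linear form of the usual decomposition of the Reynolds stress.

\begin{lemma}\label{L.geom}
There are unit vectors $\zeta_1,\dots,\zeta_6$ and linear functionals $c_1,\dots,c_6$ such that every symmetric $3\times3$ matrix $R$ satisfies
\[
R=\sum_{j=1}^6c_j(R)\,\zeta_j\otimes\zeta_j,\qquad|c_j(R)|\leq2|R|,
\]
and $c_j(\Id)=\frac12$ for all $j$.
\end{lemma}

\begin{proof}
For $1\leq i<k\leq3$, let $l$ be the remaining index. Assign to the vector $(e_i\pm e_k)/\sqrt2$ the coefficient $\frac12(R_{ii}+R_{kk}-R_{ll})\pm R_{ik}$, and compare entries.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.iteration}]
Write $\delta:=\delta_q\leq\delta_0$. The inequalities below hold whenever $\delta$ is smaller than an absolute constant. Take a smooth cutoff $\sigma:\RR^3\to[0,1]$ that is supported in $D_{1-\delta/2}$, equals $1$ on $D_{1-\delta}$, and satisfies $\nz{\nabla\sigma}\leq4/\delta\leq\lambda_q$. Define
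\[
\rho_j:=2\delta^2\sigma-c_j(R_q),\qquad j=1,\dots,6.
\]
By \eqref{H1}, \eqref{H4} and Lemma~\ref{L.geom}, these functions are nonnegative and supported in $D_{1-\delta/2}$, and
\begin{equation}\label{decomp}
\nl{\lambda_q}{\rho_j}\leq6\delta^2,\qquad\sum_{j=1}^6\rho_j\,\zeta_j\otimes\zeta_j=4\delta^2\sigma\Id-R_q.
\end{equation}

Let $C$ be the implicit constant in \eqref{step-est} and put $\nu_j:=\delta^{-4j}\lambda_q$. Starting from $u^{(0)}:=u_q$, we construct smooth solenoidal fields $u^{(j)}$, $0\leq j\leq6$, supported in $D_{1-\delta/4}$ and such that
\begin{equation}\label{substeps}
\nz{u^{(j)}-u_q}\leq jC\delta,\qquad\nz{\nabla u^{(j)}}\leq\delta\nu_j.
\end{equation}
For $j=0$ this holds by \eqref{H1} and \eqref{H3}. Note that the first bound and \eqref{H2} imply
\begin{equation}\label{size}
\nz{u^{(j)}}\leq1-\delta^{1/2}+6C\delta\leq1-\delta^{2/3}.
\end{equation}
Given $u^{(j-1)}$, we can therefore apply Lemma~\ref{L.step} with $(u,r,\zeta,\lambda)=(u^{(j-1)},\rho_j,\zeta_j,\nu_{j-1})$, so that $\Lambda=\delta\nu_j$. The resulting fields $w^{(j)}$ and $E^{(j)}$ are supported in $D_{1-\delta/4}$, because $2\delta/\nu_{j-1}\leq\delta/4$. The field $u^{(j)}:=u^{(j-1)}+w^{(j)}$ satisfies \eqref{substeps}, since $\nz{w^{(j)}}\leq C\delta$ and
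\[
\nz{\nabla u^{(j)}}\leq\delta\nu_{j-1}+C\delta^2\nu_j=(\delta^4+C\delta)\,\delta\nu_j\leq\delta\nu_j.
\]

After six steps, we set
\[
u_{q+1}:=u^{(6)},\qquad P_{q+1}:=P_q-4\delta^2\sigma,\qquad R_{q+1}:=\sum_{j=1}^6E^{(j)}.
\]
Summing the six identities \eqref{step-id} and using \eqref{decomp}, we find
\[
\cN(u_{q+1})=\cN(u_q)-\Div R_q+\nabla(4\delta^2\sigma)+\Div R_{q+1}=-\nabla P_{q+1}+\Div R_{q+1},
\]
so this triple is a subsolution.

At level $q+1$, hypothesis \eqref{H1} holds because $\delta_{q+1}\leq\delta/4$, and \eqref{H2} is \eqref{size}. Hypothesis \eqref{H3} follows from \eqref{substeps} and
\[
\delta\nu_6=\delta^{-96}=\delta_{q+1}^{-72}=\delta_{q+1}\lambda_{q+1}.
\]
In particular, the six frequencies $\Lambda=\delta\nu_j$ are at most $\lambda_{q+1}$. Hence
\[
\nl{\lambda_{q+1}}{R_{q+1}}\leq6C\delta^3\leq\delta^{8/3}=\delta_{q+1}^2,
\]
which is \eqref{H4}. The bounds \eqref{increments} follow from \eqref{substeps}, the definition of $P_{q+1}$ and \eqref{step-est}, as $\Lambda\geq\lambda_q$ in each step.
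\end{proof}

\section{Proof of Theorems \ref{T.main} and \ref{T.profile}}\label{S.proof}

\begin{proof}[Proof of Theorem~\ref{T.profile}]
We first construct an initial subsolution with nonzero helicity. Fix a smooth function $\phi\not\equiv0$ supported in $D_{1/2}$, and let
\[
Y:=\curl(\phi\,e_3)+\curl\curl(\phi\,e_3),\qquad V:=\Delta Y=\Div(\nabla Y+\nabla Y^T).
\]
The last equality holds because $Y$ is solenoidal. With $\eta:=\Delta\phi$ and $Z:=\curl(\eta\,e_3)$, we have
\[
V=Z+\curl Z=\curl(\eta\,e_3+Z).
\]
Since $\phi$ is nonzero and has compact support, neither $\eta$ nor $Z=(\partial_2\eta,-\partial_1\eta,0)$ vanishes identically. Moreover, $Z\cdot e_3=0$ and $\curl Z=\nabla\partial_3\eta-(\Delta\eta)e_3$, so $\int Z\cdot\curl Z=0$. It follows that
\[
\cH(V)=\int_{\RR^3}(\eta\,e_3+Z)\cdot(Z+\curl Z)\,dx=2\int_{\RR^3}|Z|^2\,dx>0.
\]
The triple
\[
u_0:=\delta_0^3V,\qquad P_0:=0,\qquad R_0:=u_0\otimes u_0-\delta_0^3(\nabla Y+\nabla Y^T)
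\]
is a subsolution supported in $D_{1/2}$, and its $C^1$ norm is $O(\delta_0^3)$. It therefore satisfies \eqref{H1}--\eqref{H4} with $q=0$ when $\delta_0$ is small.

Proposition~\ref{P.iteration} now gives a sequence of subsolutions supported in $D_1$. By \eqref{increments} and \eqref{H3}, we have $\nz{u_{q+1}-u_q}\lesssim\delta_q$ and $\nz{\nabla(u_{q+1}-u_q)}\leq2\delta_q^{-96}$. Interpolation yields
\[
\|u_{q+1}-u_q\|_{C^\alpha}\lesssim\delta_q^{1-\alpha}\delta_q^{-96\alpha}=\delta_q^{1-97\alpha}.
\]
Since $\delta_{q+1}\leq\delta_q/4$, the fields $u_q$ converge to a limit $u$ in $C^\alpha$ for every $\alpha<\frac1{97}$. Furthermore, $P_q$ converges uniformly to a function $P$ by \eqref{increments}, and $R_q\to0$ uniformly by \eqref{H4}. Thus $(u,P)$ is a weak solution of \eqref{profile} supported in $D_1$. Finally,
\[
|\cH(u)-\delta_0^6\,\cH(V)|\leq\sum_{q\geq0}|\cH(u_{q+1})-\cH(u_q)|\lesssim\sum_{q\geq0}\delta_q^{73}\lesssim\delta_0^{73},
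\]
so $\cH(u)>0$ if $\delta_0$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
Let $(u,P)$ be given by Theorem~\ref{T.profile}. After a translation, we may assume that the supports of $u$ and $\bar B_0$ are disjoint. The helicity $\cH(\bar B_0+bu)$ is a quadratic polynomial in $b$ with leading coefficient $\cH(u)\neq0$. We can therefore fix $b>0$ such that
\begin{equation}\label{choice-b}
b\,\|u\|_{C^\alpha}<\varepsilon,\qquad\cH(\bar B_0+bu)\neq0.
\end{equation}
On $[0,\infty)$, the function $a(t):=b\coth(1+bt)$ is smooth, positive and strictly decreasing, and $a'=b^2-a^2$. Define
\[
v:=\bar B_0+a(t)\,u,\qquad B:=\bar B_0+b\,u,\qquad p:=\big(a(t)^2-b^2\big)P.
\]
The fields $v$ and $B$ are solenoidal, are supported in a fixed ball, and belong to $C^\alpha(\RR^3\times[0,T])\cap C^0([0,T],L^2(\RR^3))$. As the supports of $u$ and $\bar B_0$ are disjoint,
\[
B\otimes v-v\otimes B=0,\qquad v\otimes v-B\otimes B=(a^2-b^2)\,u\otimes u.
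\]
The first identity and $\partial_tB=0$ give \eqref{MHDb}. The second one and \eqref{profile} give, in the sense of distributions,
\[
\partial_tv+\Div(v\otimes v-B\otimes B)+\nabla p=(a'+a^2-b^2)\,u=0.
\]
Hence $(v,B,p)$ is a weak solution of \eqref{MHD}. Its total energy and cross helicity are
\[
\mathcal E(t)=2\|\bar B_0\|_{L^2}^2+\big(a(t)^2+b^2\big)\|u\|_{L^2}^2,\qquad
\cH_\times(t)=\|\bar B_0\|_{L^2}^2+b\,a(t)\|u\|_{L^2}^2.
\]
Since $u\not\equiv0$, both are strictly decreasing, which proves (i) and (ii). Properties (iii) and (iv) follow from \eqref{choice-b}, because $B$ does not depend on time.
\end{proof}

\begin{remark}\label{R.sym}
One can ensure that $B$ has no Euclidean symmetries other than those of $\bar B_0$. Suppose that $K:=\supp\bar B_0$ is nonempty. Place $\supp u$ at a distance from $K$ larger than the diameter of $K$, and take $b\nz u<\nz{\bar B_0}$. An isometry that preserves $B$ also preserves $\supp B$ and the set where $|B|$ is maximal, which lies in $K$. By the choice of the distance, the isometry and its inverse map $K$ into $K$, so it preserves $\bar B_0$.
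\end{remark}

\end{document}
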